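\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Resolving singularities of cycles by successive reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

N.\,Steenrod's problem asks which integral homology classes are images of
fundamental classes of oriented manifolds. By a theorem of
R.\,Thom~\cite{Tho54}, every class has a positive multiple with this
property. D.\,Sullivan~\cite{Sul71} proposed to represent a class by a
pseudo-manifold and to remove its singularities one dimension at a time.
A.\,A.\,Gaifullin~\cite{Gai07,Gai08b} found an explicit construction that
removes them at the cost of a multiplicity. The shortest version of it known
to us is in~\cite{Gai08a}; see also~\cite{Gai12,Gai13}. There permutahedra
are glued along all their facets at once. Each permutahedron carries a list
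of pairings of the simplices of the cycle, and the pairings are conjugated by
one another whenever a facet is crossed, so that the gluings along
intersecting facets commute.

In this note we prove Theorem~1 of~\cite{Gai07} by an induction that glues
only along pairwise disjoint pieces. No commutation relations arise, and the
labelings, lists of pairings and permutahedra are not needed. We pass to a
ramified covering with mirror symmetries, cut out its singular set, and
reflect the remaining manifold repeatedly. Each reflection pushes the image
of the boundary into a skeleton of smaller dimension, until no boundary is
left.

The gluing we use is the basic construction of the theory of reflection
groups, due to E.\,B.\,Vinberg~\cite{Vin71} and developed by
M.\,Davis~\cite{Dav83}. The description of a pseudo-manifold by involutions on
its top simplices appears in~\cite{Gai12}. Nor do we claim the idea of making
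the singularities symmetric by a ramified covering: as we recall, it occurs
in M.\,Gromov's informal discussion of Gaifullin's theorem in~\cite{Gro10},
though we have not been able to check that passage. Our contribution is the
inductive step, Lemma~2.

By an $n$-dimensional \emph{pseudo-manifold} we mean a finite regular cell
complex~$Z$ whose closed cells are piecewise linear (PL) balls, in which every
cell lies in an $n$-cell and every $(n-1)$-cell lies in exactly two $n$-cells.
This includes the decompositions into simple cells considered
in~\cite{Gai07}. We write $Z'$ for the barycentric subdivision and $Z^k$ for
the $k$-skeleton, with $Z^{-1}=\varnothing$. The complement
$Z\setminus Z^{n-2}$ is a PL manifold, so we may assume that $n\geqslant2$. We
quote one standard fact~\cite[Chapter~3]{RS72}: a derived neighbourhood of a
finite full subcomplex in a PL manifold without boundary is a compact PL
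submanifold of codimension zero, bounded by its frontier.

Let $Z$ be oriented. Call a mapping of an oriented $n$-dimensional manifold or
pseudo-manifold to~$Z$ \emph{$d$-sheeted} if over $Z\setminus Z^{n-2}$ it is
an orientation-preserving $d$-fold covering. To \emph{resolve the
singularities} of~$Z$ is to construct a closed oriented PL manifold~$M$ and a
$d$-sheeted mapping $g\colon M\to Z$ for some $d>0$.

We shall twice use the following mapping. Let $\Gamma\subset Z'$ be the dual
graph, whose edges join the barycenter of each $n$-cell to the barycenters of
its facets. Every simplex of~$Z'$ is the join of its parts in~$\Gamma$ and
in~$Z^{n-2}$. Hence every point of~$Z$ has the form $(1-t)u+tv$ with
$u\in\Gamma$ and $v\in Z^{n-2}$, where $t\colon Z\to[0,1]$ is a PL function.
For $0<\delta<1$, let $s_\delta\colon Z\to Z$ replace $t$ by
$\min(t/\delta,1)$. It takes $\{t<\delta\}$ homeomorphically onto
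$Z\setminus Z^{n-2}$ and takes $\{t\geqslant\delta\}$ to~$Z^{n-2}$. Thus
$s_\delta$ is $1$-sheeted.

\medskip
{\it Main construction.} Suppose first that $Z$ is simplicial.

\begin{lemma}
There are an oriented pseudo-manifold~$Y$ glued from simplices, a
finite-sheeted mapping $q\colon Y\to Z$, and a finite group~$G$ acting
simplicially on~$Y$, such that
\begin{enumerate}
\item each $\gamma\in G$ multiplies the orientation of~$Y$ by a sign
$\chi(\gamma)$;
\item each simplex~$\tau$ of~$Y$ with $\dim\tau<n$ is fixed pointwise by an
involution $r_\tau\in G$ with $\chi(r_\tau)=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ be the standard $n$-simplex, with facets
$\Delta_0,\ldots,\Delta_n$. Let $A$ be the set of all affine isomorphisms
of~$\Delta$ onto $n$-simplices of~$Z$. Put $\varepsilon(a)=1$ if $a\in A$
preserves the orientation and $\varepsilon(a)=-1$ otherwise. Exactly one
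other element of~$A$ agrees with~$a$ on~$\Delta_i$. Denote it by
$a\varphi_i$. Since $Z$ is oriented,
$\varepsilon(a\varphi_i)=-\varepsilon(a)$. The involutions
$\varphi_0,\ldots,\varphi_n$ generate a finite group~$G$ of permutations
of~$A$, acting on the right, and
$\varepsilon(a\gamma)=\varepsilon(a)\chi(\gamma)$ for a homomorphism
$\chi\colon G\to\{\pm1\}$. Put
$$
Y=(A\times G\times\Delta)/\sim,\qquad
(a,\gamma,x)\sim(a,\gamma\varphi_i,x)\ \text{ for }x\in\Delta_i,
$$
and $q(a,\gamma,x)=(a\gamma)(x)$. Orient the simplex
$(a,\gamma)\times\Delta$ by the sign $\varepsilon(a\gamma)$.

The facets are glued in pairs, and the two simplices at a facet have opposite
signs. So $Y$ is an oriented pseudo-manifold. The mapping~$q$ takes these two
simplices isomorphically onto two adjacent simplices of~$Z$, preserving the
orientation. Each $n$-simplex of~$Z$ is the image of $(n+1)!\,|G|$ simplices,
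so $q$ is $(n+1)!\,|G|$-sheeted.

Let $G$ act on~$Y$ by left multiplication on the middle factor. Then (1) is
clear. The facet $(a,\gamma)\times\Delta_i$, and hence each of its faces, is
fixed pointwise by $\gamma\varphi_i\gamma^{-1}$. This gives~(2).
\end{proof}

For $-1\leqslant k\leqslant n-2$, a \emph{$k$-model} is a compact oriented PL
$n$-manifold~$N$ with a finite-sheeted mapping $\psi\colon N\to Y$ whose
restriction to~$\partial N$ is PL and takes values in~$Y^k$. In particular, a
$(-1)$-model is a closed manifold.

To obtain an $(n-2)$-model, apply the definitions of $t$ and $s_\delta$
to~$Y$, and put
$$
N=\{t\leqslant1/2\},\qquad \psi=s_{1/2}|_N.
$$
Here $N$ is a derived neighbourhood of the dual graph in the manifold
$Y\setminus Y^{n-2}$. The mapping~$\psi$ is $1$-sheeted, and on
$\partial N=\{t=1/2\}$ it is the PL mapping $(u+v)/2\mapsto v\in Y^{n-2}$.

\begin{lemma}
For $0\leqslant k\leqslant n-2$, a $d$-sheeted $k$-model $(N,\psi)$ gives rise
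to a $d|G|$-sheeted $(k-1)$-model $(N^*,\psi^*)$.
\end{lemma}

\begin{proof}
We first arrange that $\partial N$ is the union of two compact PL
$(n-1)$-manifolds $R$ and~$F$, meeting in their common boundary, such that
\begin{equation*}
\psi(R)\subset Y^{k-1},\qquad
\psi(F_j)\subset\tau_j\ \text{ for each component $F_j$ of $F$},
\tag{$*$}
\end{equation*}
where each $\tau_j$ is a $k$-simplex of~$Y$.

Take a triangulation~$T$ of~$\partial N$ such that $\psi$ maps each simplex
affinely into a simplex of~$Y^k$. Then $L=\partial N\cap\psi^{-1}(Y^{k-1})$ is
a subcomplex. After one barycentric subdivision of~$T$ we may assume that $L$
is full. Let $R$ be the union of the closed stars in~$T'$ of the vertices
of~$L$, and let $F$ be the same union for the other vertices of~$T$. These are
complementary derived neighbourhoods, so they are manifolds meeting in their
common boundary. Order the vertices of~$T$ with those of~$L$ first, and let
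$\rho\colon T'\to T$ be the simplicial mapping that sends the barycenter of
each simplex to its first vertex. Then $\rho(x)$ lies in the smallest simplex
of~$T$ containing~$x$.

Since $L$ is full, $\rho(R)\subset L$, and so $\psi\rho(R)\subset Y^{k-1}$.
A component~$F_j$ is connected and misses~$L$, so $\psi(F_j)$ lies in the
interior of a single $k$-simplex~$\tau_j$. Every simplex of~$T$ that
meets~$F_j$ is therefore mapped into~$\tau_j$, whence
$\psi\rho(F_j)\subset\tau_j$. Attach a collar $\partial N\times[0,1]$ to~$N$
and extend $\psi$ over it by
$$
(x,\lambda)\mapsto\psi\bigl((1-\lambda)x+\lambda\rho(x)\bigr).
$$
The collar is mapped into $Y^k\subset Y^{n-2}$, so we still have a
$d$-sheeted $k$-model, again denoted by $(N,\psi)$. Its boundary mapping is
the former $\psi\rho$, which satisfies~$(*)$.

Now we reflect. Put
$$
N^*=(G\times N)/\sim,\qquad
(\gamma,x)\sim(\gamma r_{\tau_j},x)\ \text{ for }x\in F_j,\qquad
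\psi^*(\gamma,x)=\gamma\cdot\psi(x).
$$
The mapping~$\psi^*$ is well defined because $r_{\tau_j}$ fixes $\psi(F_j)$
pointwise. The sets~$F_j$ are disjoint and the elements~$r_{\tau_j}$ have
order~$2$. So the copies of~$N$ are glued in pairs along disjoint
codimension-zero submanifolds of their boundaries, and $N^*$ is a compact PL
manifold. Its boundary is the image of $G\times R$, on which $\psi^*$ is PL
and takes values in~$Y^{k-1}$.

Orient $\gamma\times N$ by the sign $\chi(\gamma)$. Copies that are glued
together have opposite signs, so this orients~$N^*$. By Lemma~1(1), $\psi^*$
is $d$-sheeted on each of the $|G|$ copies. All the gluing takes place
over~$Y^{n-2}$, so $\psi^*$ is $d|G|$-sheeted.
\end{proof}

Apply Lemma~2 for $k=n-2,n-3,\ldots,0$. The result is a closed oriented PL
manifold~$M$ with a $|G|^{n-1}$-sheeted mapping to~$Y$. Its composition
with~$q$ is a $d$-sheeted mapping $g\colon M\to Z$, where
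$$
d=(n+1)!\,|G|^n.
$$
This settles the simplicial case.

For arbitrary cells we apply the construction to~$Z'$. This gives~$M$ and a
mapping $g_0\colon M\to Z$ that is an orientation-preserving $d$-fold covering
off the $(n-2)$-skeleton~$B$ of~$Z'$. It remains to push $B$ into the smaller
set~$Z^{n-2}$.

\begin{lemma}
There is a $1$-sheeted mapping $h\colon Z\to Z$ with $h(B)\subset Z^{n-2}$.
\end{lemma}

\begin{proof}
Identify each cell of dimension $n-1$ or~$n$ with a simplex by a PL
homeomorphism. The cell is then a cone over its boundary, with any interior
point as apex. In each $(n-1)$-cell~$E$ choose an interior point
$p_E\notin B$. In each $n$-cell~$C$ choose an interior point~$p_C$ such that
the segments $[p_C,p_E]$, $E\subset C$, miss~$B$. This is possible because the
lines joining the points~$p_E$ to the points of $B\cap C$ lie in finitely many
hyperplanes.

Extend the identity of~$Z^{n-2}$ conically over the $(n-1)$-cells and then
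over the $n$-cells, sending the chosen points to the barycenters. We get an
orientation-preserving homeomorphism $\theta\colon Z\to Z$ that takes the
union of the chosen segments onto~$\Gamma$. The compact set~$\theta(B)$
misses~$\Gamma$, so it lies in $\{t\geqslant\delta\}$ for some
$\delta\in(0,1)$. Put $h=s_\delta\circ\theta$.
\end{proof}

The mapping~$h$ takes an open subset of $Z\setminus B$ homeomorphically onto
$Z\setminus Z^{n-2}$ and takes all other points to~$Z^{n-2}$. Hence
$g=h\circ g_0$ is $d$-sheeted. Finally, $H_n(Z;\mathbb Z)$ is the group of
cellular $n$-cycles, and the coefficient of an $n$-cell in $g_*[M]$ is the
degree of~$g$ over an interior point of that cell. Therefore $g_*[M]=d[Z]$,
and the proof of Gaifullin's theorem is complete.

\begin{theorem}
Let $Z$ be an oriented $n$-dimensional pseudo-manifold, for instance one
decomposed into simple cells. The construction above produces a closed
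oriented PL manifold~$M$, an integer $d>0$, and a mapping $g\colon M\to Z$ that
is a $d$-fold covering off the $(n-2)$-skeleton of~$Z$. For every topological
space~$X$ and every singular cycle $f\colon Z\to X$,
$$
(f\circ g)_*[M]=d\,f_*[Z]\in H_n(X;\mathbb Z).
$$
\end{theorem}

The manifold~$M$ is obtained from~$Z$ by a finite combinatorial procedure. The
only choices in it are the triangulation of the first boundary, the orderings
of vertices and the involutions~$r_\tau$, since the copies of~$T'$ on~$R$
triangulate the boundary at the next step. Lemma~3 changes only the mapping,
and is not needed for the homological conclusion. The more elaborate
constructions have further properties that we do not claim here: the one
in~\cite{Gai07} also applies to the problem of prescribing links of vertices,
and the one in~\cite{Gai08a} makes $M$ a finite covering of a manifold that
depends only on~$n$.

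\end{document}
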